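\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm,natbib,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\textbf{Optimal Mechanisms for the Coarse Revenue Guarantee}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent I characterize the best revenue that a mechanism can guarantee across all information structures and all Bayes coarse correlated equilibria, the outcomes of no-regret learning. For any set of goods and any prior over valuations, it is enough to ask each buyer whether to enter, and the optimal guarantee is given by a formula in $N$ entry probabilities. With common values, the seller holds a lottery among the entrants at an explicit price that depends only on their number. In a large market the surplus she fails to collect is exactly twice what it is with Bayesian buyers. If values also have an idiosyncratic component, her loss is of order $N^{-1/3}$, against $N^{-1/2}$ with Bayesian buyers. Finally, for every non-degenerate common value prior, the first-price auction is strictly beaten by another standard auction.
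\end{abstract}

\section{Introduction}

A seller who does not know what buyers know can judge a mechanism by its \textbf{revenue guarantee} (RG), its lowest expected revenue over information structures and equilibria. \citet{BBM2017} compute this guarantee for the first-price auction, and \citet{BD2021} find the mechanism that maximizes it under common values. Both papers take the buyers to be Bayesian, so that the possible outcomes are the Bayes correlated equilibria (BCE).

Bidding algorithms typically promise less. They promise only to do as well on average as the best constant bid, and the outcomes that meet this standard are the Bayes coarse correlated equilibria (BCCE). \citet{Zhang2026} calls the lowest revenue over this larger set the \textbf{coarse revenue guarantee} (CRG) and computes it for the first-price auction. He leaves open which mechanism maximizes it, and whether the first-price auction is at least the best standard auction.

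I answer both questions, and a third that the optimal mechanism makes it possible to ask. How much does coarse rationality cost a seller who designs for it?

\paragraph{Characterization through two actions}
Theorem \ref{thm:general} covers any number of buyers, any finite set of goods, and any prior over bounded valuations, which may be asymmetric, correlated and combinatorial. It shows that the seller loses nothing by offering each buyer two actions, to enter or to stay out. It also eliminates the payments from her problem. She chooses one number $p_i$ per buyer, and an adversary correlates the values with a random set of entrants that contains each buyer $i$ independently with probability $p_i$. The guarantee is the largest surplus available when each entrant is credited with the value they would have been expected to have had they stayed out.

\paragraph{The optimal auction for common values}
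For one good of common value, Theorem \ref{thm:common} solves the adversary's problem and constructs the mechanism. The good goes to a randomly chosen entrant, at a price that rises with the number of entrants. Nobody else pays. For the uniform prior on $[0,1]$, the optimal guarantee with $N$ buyers is
\[
\frac12-\frac{1}{2^{2N+1}}\binom{2N+1}{N}.
\]
With two buyers this is four times the coarse guarantee of the first-price auction. With four it exceeds what the first-price auction guarantees with any number of Bayesian buyers. For some priors, every symmetric mechanism is strictly suboptimal, although the buyers are identical (Proposition \ref{prop:asym}).

\paragraph{The cost of coarseness}
Theorem \ref{thm:rate} compares the best coarse guarantee with the best Bayesian one in a large market. Both converge to the expected value of the good. Under common values the ratio of the two shortfalls tends to exactly $2$, whatever the prior, so it takes four times as many no-regret buyers to match a given number of Bayesian ones. If values also have an idiosyncratic component, however small, the ratio is unbounded. The Bayesian shortfall remains of order $N^{-1/2}$, while the smallest coarse shortfall over all mechanisms is of order $N^{-1/3}$.

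\paragraph{Ranking across standard auctions}
\citet{BBM2019} show that no standard auction has a higher Bayesian guarantee than the first-price auction. Theorem \ref{thm:ranking} shows that the coarse analog fails for every non-degenerate prior and every $N\ge2$. It is strictly better to put weight $1/N$ on the second-highest bid when setting the price.

Section \ref{sec:lit} reviews related work and Section \ref{sec:model} sets up the model. Section \ref{sec:reduction} gives the reduction to two actions, and Section \ref{sec:common} applies it to common values. Section \ref{sec:rate} treats large markets, Section \ref{sec:ranking} treats standard auctions, and Section \ref{sec:conclusion} concludes. Longer proofs are in the Appendix.

\section{Related Literature}\label{sec:lit}

The results connect to work on robust auction design, on market orders, and on no-regret learning.

First, \citet{Du2018} and \citet{BD2021,BD2021b,BD2024} design auctions that maximize, exactly or asymptotically, the guarantee over BCE. My methods owe much to theirs. The reduction in Theorem \ref{thm:general} is a coarse version of the dual reduction of \citet{Myerson1997} and \citet{BD2024b}, which builds a new game from the multipliers on the obedience constraints. Lemma \ref{lem:pay} adapts the construction of payments in \citet{BD2021}. The Bayesian rate $N^{-1/2}$ is also theirs, and I rederive it with their proportional allocation and exponential signals in order to compare constants. The coarse guarantee, and the pooling argument that I reuse in Section \ref{sec:ranking}, come from \citet{Zhang2026}.

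Second, the closest earlier work on the form of the mechanism is \citet{BDZ2025}. They introduce market order mechanisms, in which buyers say only whether they wish to buy and the price depends on the number of orders. They identify the pricing rules under which the expected price converges to the expected value in a large market, and they extend the analysis to idiosyncratic values. With two actions, BCE and BCCE coincide, so asymptotic full extraction from coarse buyers already follows from their work. What I add is optimality among all mechanisms at every $N$, the formula for the optimum, and lower bounds showing that no mechanism converges faster.

Lastly, coarse correlated equilibrium is due to \citet{MV1978}, and \citet{HST2015} relate it to no-regret learning in Bayesian games. That bounds over such equilibria are certified by one mixed deviation per player is familiar from the price of anarchy \citep{NR2010}. \citet{FLN2016} bound revenue in coarse equilibria of the first-price auction under complete information. \citet{BMSW2018} ask how a seller can exploit a particular class of learning algorithms, whereas the guarantees here hold for all algorithms with vanishing regret.

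\section{Model}\label{sec:model}

\subsection{Setup}

There are $N$ risk-neutral buyers and a finite set $X$ of feasible allocations. An allocation $x=(x_1,\dots,x_N)$ gives each buyer a bundle of goods, and it remains feasible when any bundle is replaced by the empty one. Buyer $i$ values a bundle at $v_i(x_i)\in[0,\bar v]$, with $v_i(\emptyset)=0$. For a lottery $q\in\Delta(X)$, I write $v_i(q)$ for the expected value of $i$'s bundle. The profile $v$ lies in the compact convex set $V$ of all such valuations and is drawn from an arbitrary prior $\pi$. The seller has no costs. When there is a single good, $v_i$ is a number and $q_i$ is the probability that $i$ wins.

A \emph{mechanism} $M$ consists of finite action sets $A_i$, an allocation rule $q:A\to\Delta(X)$, and payments $t:A\to\mathbb R^N$, where $A=\prod_iA_i$.\footnote{Finiteness ensures that equilibria exist. The upper bounds on the coarse guarantee extend to compact metric action sets with continuous rules. Restrict the mechanism to increasing finite subsets that contain $0$ and have dense union, and take a weak limit of the worst cases. The limit is a BCCE of the full mechanism.} Participation is voluntary: each buyer has an action $0$, \emph{staying out}, with $t_i(0,a_{-i})\le0$ for all $a_{-i}$. Payoffs and revenue are
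\[
u_i(v,a)=v_i(q(a))-t_i(a),\qquad R(a)=\textstyle\sum_it_i(a).
\]

\subsection{Two Notions of Obedience}

An \emph{outcome} is a law $\sigma$ on $V\times A$ whose marginal on $V$ is $\pi$.

\begin{definition}[BCE and BCCE]
An outcome $\sigma$ is a \emph{Bayes correlated equilibrium} if
\[
\E_\sigma[u_i(v,a)]\ \ge\ \E_\sigma[u_i(v,d_i(a_i),a_{-i})]
\]
for every buyer $i$ and every map $d_i:A_i\to A_i$. It is a \emph{Bayes coarse correlated equilibrium} if this holds for every $i$ and every constant map $d_i$.
\end{definition}

These are exactly the outcomes that the two notions of obedience generate as the information structure varies; see \citet{BM2016} and \citet[Lemma 1]{Zhang2026}. Both sets are weakly compact, and both contain the Nash equilibria of the game in which buyers have no information. Let $RG(M)$ and $CRG(M)$ be the minimum of $\E_\sigma[R]$ over the BCE and the BCCE of $M$. The objects of interest are
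\[
CRG^*\coloneqq\sup_M CRG(M)\ \le\ RG^*\coloneqq\sup_M RG(M).
\]
I add a subscript $N$ when the number of buyers varies.

\section{The Two-Action Reduction}\label{sec:reduction}

In an \emph{entry mechanism}, each buyer either enters or stays out, and those who stay out receive and pay nothing. An action profile is then a set $S$ of entrants. I abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$.

For $p\in(0,1)^N$, let $P_p$ be the law of a random set that contains each $i$ independently with probability $p_i$. With the odds $\alpha_i\coloneqq p_i/(1-p_i)$,
\begin{equation}\label{eq:odds}
P_p(S+i)=\alpha_iP_p(S)\qquad\text{for }i\notin S.
\end{equation}
Let $\Pi(p)$ be the set of joint laws of $(v,S)$ with marginals $\pi$ and $P_p$. Given $\sigma\in\Pi(p)$, write $w^S\coloneqq\E_\sigma[v\mid S]$ for the expected valuation profile when the set of entrants is $S$. Define
\begin{equation}\label{eq:Gamma}
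\Gamma(p)\coloneqq\min_{\sigma\in\Pi(p)}\ \sum_SP_p(S)\,\max_{x\in X}\ \sum_{i\in S}w_i^{S-i}(x_i).
\end{equation}
For a prior with finite support, this is a linear program.

\begin{theorem}[Two actions suffice]\label{thm:general}
For every prior,
\[
CRG^*=\sup_{p\in(0,1)^N}\Gamma(p).
\]
For each $p$, some entry mechanism has a coarse guarantee of at least $\Gamma(p)$.
\end{theorem}

The proof is in Appendix \ref{app:general}. In any mechanism, the multipliers on buyer $i$'s coarse constraints define a mixed action and a total weight $\alpha_i$. The adversary can have each buyer independently play that mixed action, at odds $\alpha_i$, or else stay out. Under this distribution, \eqref{eq:odds} makes the payments of the entrants cancel from the Lagrangian. What remains is at most the value that buyers who stayed out would obtain by entering, which gives \eqref{eq:Gamma}. Conversely, this cancellation is the only restriction on what payments can do, so the bound can be met.

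With two actions, the gain from exchanging them is the sum of the gains from the two constant deviations, so every BCCE is a BCE. Theorem \ref{thm:general} therefore has a second reading. The best guarantee against coarse buyers equals the best guarantee against Bayesian buyers for a seller who may offer only two actions.

\section{Characterization for Common Values}\label{sec:common}

Suppose now that there is one good and that all buyers have the same value $v\in[0,\bar v]$. Its law $\mu$ is arbitrary, with mean $m$, cdf $F$, and quantile function $F^{-1}$.

\subsection{The Lottery and the Prices}

Fix $p\in(0,1)^N$, and let $K=|S|$ be the number of entrants under $P_p$. For $k=0,\dots,N$, write
\[
P_k\coloneqq\Pr(K=k),\qquad Q_k\coloneqq\Pr(K\le k),\qquad r_k\coloneqq\frac{P_{k+1}}{P_k},
\]
with $Q_{-1}=0$ and $P_{N+1}=0$. Split the quantiles of the prior into consecutive cells of lengths $P_0,\dots,P_N$. The mean value in cell $k$ and, for $k\ge1$, its lower boundary are
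\[
w_k\coloneqq\frac1{P_k}\int_{Q_{k-1}}^{Q_k}F^{-1}(u)\,du,\qquad z_k\coloneqq F^{-1}(Q_{k-1}).
\]

\begin{lemma}[Balanced lottery]\label{lem:lottery}
We have $r_0\ge r_1\ge\dots\ge r_N=0$, and there is a probability vector $\rho(S)$ on each nonempty set $S$ such that
\begin{equation}\label{eq:balance}
\sum_{i\notin S}\alpha_i\,\rho_i(S+i)=r_{|S|}\qquad\text{for every }S.
\end{equation}
\end{lemma}

The existence of $\rho$ is a form of the monotonicity theorem of \citet{Efron1965}, and Appendix \ref{app:common} gives an explicit construction. When all $p_i$ are equal, the uniform lottery works and $r_k=\alpha_1(N-k)/(k+1)$.

\begin{definition}[The mechanism $M_p$]
If nobody enters, the good is unsold. If a set $S$ of $k\ge1$ buyers enters, the winner is drawn from $\rho(S)$ and pays
\begin{equation}\label{eq:price}
T_k\coloneqq\frac1{P_k}\sum_{l=1}^Nz_l\,(r_{l-1}-r_l)\,\Cov\big(\one\{K\ge k\},\one\{K\ge l\}\big).
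\end{equation}
The other buyers pay nothing.
\end{definition}

\subsection{Main Result}

\begin{theorem}[The optimal auction]\label{thm:common}
Under common values, $\Gamma(p)=\sum_{k=1}^NP_k\,w_{k-1}$, so that
\begin{equation}\label{eq:common}
CRG^*=\sup_{p\in(0,1)^N}\ \sum_{k=1}^NP_k\,w_{k-1}.
\end{equation}
For every $p$, we have $CRG(M_p)\ge\Gamma(p)$ and $0\le T_1\le\dots\le T_N\le\bar v$. If $0$ is in the support of $\mu$, the supremum is attained at some $p^*$, and $M_{p^*}$ maximizes the coarse revenue guarantee among all mechanisms.
\end{theorem}

Appendix \ref{app:common} contains the proof. The full surplus is $m=\sum_kP_kw_k$, so the seller's loss comes from shifting the index by one. When $k$ buyers enter, the formula credits her with the value that $k-1$ entrants would have signaled.

The guarantee rests on an inequality that holds state by state. There is a concave function $\lambda$ with $\int\lambda\,d\mu=\Gamma(p)$ such that, in $M_p$,
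\begin{equation}\label{eq:pointwise}
R(S)+\sum_i\alpha_i\big[u_i(v,S+i)-u_i(v,S)\big]\ \ge\ \lambda(v)\qquad\text{for all }v,S.
\end{equation}
This inequality can be averaged along any finite history of play. Average revenue is at least the average of $\lambda(v)$, less $\sum_i\alpha_i\mathrm{Reg}_i$, where $\mathrm{Reg}_i$ is buyer $i$'s average regret for not having always entered. Nothing else about the buyers' algorithms matters.

\begin{example}[Uniform values]\label{ex:uniform}
Let $\mu$ be uniform on $[0,1]$. With $w_{-1}=P_{-1}=0$, we have $w_k-w_{k-1}=(P_k+P_{k-1})/2$. By Parseval's identity,
\begin{align*}
m-\Gamma(p)&=\frac12\sum_kP_k(P_k+P_{k-1})\\
&=\frac1{4\pi}\int_{-\pi}^{\pi}(1+\cos\omega)\prod_i\big[1-2p_i(1-p_i)(1-\cos\omega)\big]\,d\omega .
\end{align*}
Every factor is nonnegative and is smallest at $p_i=1/2$. So $p^*=(\frac12,\dots,\frac12)$, and Vandermonde's identity gives $CRG^*_N=\frac12-2^{-2N-1}\binom{2N+1}{N}$. With two buyers, a sole entrant pays $3/16$, and if both enter, a fair coin selects a winner who pays $3/8$. This guarantees $3/16$. For comparison, \citet{Zhang2026} finds about $0.106$ for the first-price auction with the best reserve. Table \ref{tab:uniform} reports larger markets.
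\end{example}

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccccccc}
\toprule
$N$ & 2 & 3 & 5 & 10 & 20 & 50 & 100\\
\midrule
Optimal, coarse & 0.1875 & 0.2266 & 0.2744 & 0.3318 & 0.3776 & 0.4212 & 0.4439\\
First-price, Bayesian & 0.1667 & 0.2000 & 0.2222 & 0.2368 & 0.2436 & 0.2475 & 0.2487\\
First-price, coarse & 0.0471 & 0.0939 & 0.1453 & 0.1916 & 0.2178 & 0.2353 & 0.2419\\
\bottomrule
\end{tabular}
\caption{Guarantees for the uniform prior. The last two rows are from \citet{Zhang2026}.}
\label{tab:uniform}
\end{table}

In the example the buyers are treated alike, but this is not always optimal. Call a mechanism \emph{symmetric} if the buyers have the same action set and permuting their actions permutes their allocations and payments.

\begin{proposition}[Asymmetry can be necessary]\label{prop:asym}
For $N=2$ there is a common value prior, with $0$ in its support, under which the supremum of $CRG(M)$ over symmetric mechanisms is strictly below $CRG^*$.
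\end{proposition}

Assigning asymmetric roles by a hidden coin flip does not restore symmetry for free. A buyer's coarse constraints would then be averaged over roles, and the guarantee needs them to hold for each role separately.

\begin{corollary}[Unknown value distribution]
Suppose the seller knows only $\bar v$ and the mean $m\in(0,\bar v)$. The mechanism $M_{p^*}$ for the prior on $\{0,\bar v\}$ with mean $m$ maximizes the lowest coarse guarantee over all priors consistent with this knowledge.
\end{corollary}

\begin{proof}
Since $\lambda$ is concave, the two-point prior minimizes $\int\lambda\,d\mu$ among these priors. By \eqref{eq:pointwise}, $M_{p^*}$ guarantees at least $\Gamma(p^*)$ under each of them, and no mechanism guarantees more under the two-point prior.
\end{proof}

\section{The Cost of Coarseness in Large Markets}\label{sec:rate}

I keep a single good but let values differ. A state $\theta$ is drawn first. Given $\theta$, the values $v_1,v_2,\dots\in[0,\bar v]$ are independent and identically distributed, and this description does not depend on $N$. Let $y\coloneqq\E[v_i\mid\theta]$ be the \emph{common component}, with cdf $F$ and mean $m$. Let $s^2\coloneqq\E[\Var(v_i\mid\theta)]$ be the idiosyncratic variance. Common values are the case $s=0$.

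No guarantee can exceed $m$, since buyers may have no information. With $\varphi$ and $\Phi$ the standard normal density and cdf, define
\[
I(t)\coloneqq\varphi(\Phi^{-1}(t)),\qquad L\coloneqq\int_0^{\bar v}I(F(x))\,dx=\int_0^1F^{-1}(u)\,\Phi^{-1}(u)\,du,
\]
where $I(0)=I(1)=0$. The constant $L$ is the largest covariance that $y$ can have with a standard normal variable.

\begin{theorem}[The cost of coarseness]\label{thm:rate}
Suppose $\Var(y)>0$, so that $L>0$.
\begin{enumerate}
\item[(i)] For every $s\ge0$, $\ m-RG^*_N=(L+o(1))/\sqrt N$.
\item[(ii)] If $s=0$, then $m-CRG^*_N=(2L+o(1))/\sqrt N$.
\item[(iii)] If $s>0$, then for every $N\ge2$,
\[
\frac{\min\{\Var(y),6s^2\}}{16\,\bar v}\,N^{-1/3}\ \le\ m-CRG^*_N\ \le\ 3\bar v\,N^{-1/3}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:rate}. Under common values, one more entrant moves the count $K$ by one, and the resulting loss is about $L$ divided by the standard deviation of $K$. That standard deviation is at most $\sqrt N/2$, which accounts for the factor $2$.

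Idiosyncratic values give the adversary a second instrument. It can arrange that the buyers who stay out are those with low values, so that entering all the time would do them little good. This costs the seller an amount of order $p_i$. She can reduce it by lowering the entry probabilities to some small level $\eta$, but the count then varies less and the first loss rises to order $(N\eta)^{-1/2}$. The two losses balance at $\eta=N^{-1/3}$. With Bayesian buyers there is no such conflict, because every buyer, whatever their bid, must be unwilling to raise it slightly.

\section{Ranking Across Standard Auctions}\label{sec:ranking}

I return to common values, with $N\ge2$. In this section only, bids range over $[0,\bar v]$, as in \citet{Zhang2026}, and the guarantee is an infimum over BCCE. In a \emph{standard auction} in his sense, the highest bidder wins, ties are broken uniformly, and losers pay nothing. The winner pays between zero and their own bid, and pays exactly that bid after a tie. The format must also have a monotone pure equilibrium under symmetric independent private values.

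Let $\gamma\coloneqq(N-1)/N$. In the \emph{mixed-price auction} (MPA), the winner pays $\gamma a_{(1)}+(1-\gamma)a_{(2)}$, where $a_{(1)}$ and $a_{(2)}$ are the two highest bids. Formats of this kind are studied by \citet{Plum1992}, and this one is standard.\footnote{If $G$ is the cdf of the highest rival value, let $\beta(x)=G(x)^{-1/\gamma}\int_0^xz\,d(G(z)^{1/\gamma})$. Against rivals who use $\beta$, bidding $\beta(x)$ wins with probability $G(x)$ and costs $\gamma\beta(x)G(x)+(1-\gamma)\int_0^x\beta\,dG=\int_0^xz\,dG(z)$ in expectation. So $\beta$ is an equilibrium.}

Write $\Lambda(u)\coloneqq\int_0^uF^{-1}$ and $\psi_\kappa(u)\coloneqq(\Lambda(u)-\kappa)^+/u$. For non-degenerate $\mu$, \citet[Theorem 6]{Zhang2026} shows that the first-price auction has $CRG(\mathrm{FPA})=m-N\kappa^*$, where $\kappa^*$ is the unique root in $(0,m)$ of $m-N\kappa=\int_0^1\psi_\kappa(u)\,du$.

\begin{theorem}[The first-price auction is never best]\label{thm:ranking}
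Let $\mu$ be non-degenerate. Then $CRG(\mathrm{MPA})=m-N\hat\kappa$, where $\hat\kappa$ is the unique root in $(0,m)$ of
\begin{equation}\label{eq:mpa}
m-N\kappa=\int_0^1\psi_\kappa(u)\,d\big(u^{1/\gamma}\big).
\end{equation}
Moreover, $CRG(\mathrm{MPA})>CRG(\mathrm{FPA})$.
\end{theorem}

The proof is in Appendix \ref{app:ranking}. The worst case of the first-price auction has all buyers submit the same bid. Weight on the second bid costs the seller nothing at such profiles, and it makes outbidding the others cheaper, which forces the common bid up. A weight of $1/N$ is small enough that the adversary gains nothing from spreading the bids. For two buyers and the uniform prior, $CRG(\mathrm{MPA})=\frac12-4^{-2/3}\approx0.103$, more than twice the first-price guarantee.

\section{Conclusion}\label{sec:conclusion}

A seller who relies only on the buyers' lack of regret can restrict attention to mechanisms with two actions. Her optimal guarantee has a formula for every prior, and under common values she should use a lottery among entrants at a price that rises with demand. Relative to Bayesian buyers, coarse buyers double her shortfall in a large common value market, and they slow its rate of decline once values have an idiosyncratic component.

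Some questions are not settled here. The maximization over $p$ in \eqref{eq:common} is solved in closed form only for the uniform prior. Theorem \ref{thm:rate}(iii) determines the exponent but not the constant. Theorem \ref{thm:ranking} rules out the first-price auction without identifying the best standard auction. Finally, for algorithms whose regret is measured separately in each of several informative contexts, $CRG^*$ is only a lower bound on what the seller can guarantee.

\appendix

\section{Proofs for Section \ref{sec:reduction}}\label{app:general}

The first lemma builds payments for a given allocation rule. It allows more than two actions because Appendix \ref{app:rate} needs that case. Fix $J\ge1$ and $p\in(0,1)^N$, and let $A_i=\{0,\dots,J\}$. For a function $g$ on $A$, put
\[
D_ig(a)\coloneqq\alpha_i\big[g(\min\{a_i+1,J\},a_{-i})-g(a)\big].
\]
Let $G_1,\dots,G_N$ be independent with $\Pr(G_i=j)=(1-p_i)p_i^j$ for $j\ge0$, and let $P^J_p$ be the law of $(\min\{G_i,J\})_i$. Note that $P_p^1=P_p$.

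\begin{lemma}[Payments]\label{lem:pay}
Fix an allocation rule $q$ on $A$ and let $c(v,a)\coloneqq\sum_iD_i[v_i(q(\cdot))](a)$. Let $c^*$ be the minimum of $\E[c(v,a)]$ over joint laws with marginals $\pi$ and $P^J_p$. There are payments with $t_i(0,a_{-i})=0$ such that $RG(M)\ge c^*$ for the resulting mechanism $M$. If $J=1$, then also $CRG(M)\ge c^*$.
\end{lemma}

\begin{proof}
The cost $c$ is bounded and continuous. By Kantorovich duality with attainment \citep[Theorem 5.10]{Villani2009}, there are functions $\lambda$ on $V$ and $\xi$ on $A$ with
\[
\lambda(v)+\xi(a)\le c(v,a),\qquad \int\xi\,dP_p^J=0,\qquad \int\lambda\,d\pi=c^*.
\]
With expectations under $P^J_p$, let $\xi_i\coloneqq\E[\xi\mid a_1,\dots,a_i]-\E[\xi\mid a_1,\dots,a_{i-1}]$. Then $\sum_i\xi_i=\xi$, and $\xi_i$ has mean zero in $a_i$ for each $a_{-i}$. Define
\[
t_i(a)\coloneqq-\E\big[\xi_i(\min\{a_i+G_i,J\},a_{-i})\big],
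\]
so that $t_i(0,a_{-i})=0$. Conditioning on whether $G_i=0$ gives
\[
t_i(a)=-(1-p_i)\xi_i(a)+p_i\,t_i(\min\{a_i+1,J\},a_{-i}),
\]
that is, $t_i-D_it_i=-\xi_i$. Hence $R+\sum_iD_iu_i=c-\xi\ge\lambda$ everywhere. In a BCE, $\E[D_iu_i]\le0$ for each $i$, so $\E[R]\ge c^*$. When $J=1$, the deviation in $D_i$ is the constant action $1$, so the same holds in a BCCE.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:general}}

For $\sigma\in\Pi(p)$ and a rule $q$ that maps sets $S$ to lotteries, define
\begin{equation}\label{eq:B}
B(\sigma,q)\coloneqq\E_\sigma\Big[\sum_{i\notin S}\alpha_i\,v_i(q(S+i))\Big]=\sum_SP_p(S)\sum_{i\in S}w_i^{S-i}(q(S)),
\end{equation}
where the equality is \eqref{eq:odds}. Then $\Gamma(p)=\min_\sigma\max_qB(\sigma,q)$. Since bundles can be replaced by the empty one, the maximum may be restricted to rules that give nothing to buyers outside $S$.

\paragraph{Step 1: an upper bound for every mechanism.}
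Fix $M$. For multipliers $\zeta_i(a_i')\ge0$ and an outcome $\tau$, let
\[
\mathcal L(\tau,\zeta)\coloneqq\E_\tau\Big[R(a)+\sum_i\sum_{a_i'}\zeta_i(a_i')\big(u_i(v,a_i',a_{-i})-u_i(v,a)\big)\Big].
\]
Outcomes form a compact convex set, and $\mathcal L$ is continuous and affine in each argument. By the minimax theorem \citep{Sion1958},
\begin{equation}\label{eq:dual}
CRG(M)=\min_\tau\sup_\zeta\mathcal L(\tau,\zeta)=\sup_\zeta\min_\tau\mathcal L(\tau,\zeta).
\end{equation}
Payoffs are bounded, so $\min_\tau\mathcal L$ is continuous in $\zeta$, and it is enough to bound it for strictly positive $\zeta$. Fix such a $\zeta$. Put $\alpha_i\coloneqq\sum_{a_i'}\zeta_i(a_i')$ and $p_i\coloneqq\alpha_i/(1+\alpha_i)$, and let $\sigma\in\Pi(p)$ attain $\Gamma(p)$.

Construct $\tau$ as follows. Draw $(v,S)$ from $\sigma$. Buyers outside $S$ play $0$, and each $i\in S$ independently draws an action from $\zeta_i/\alpha_i$. Let $\hat q(S)$, $\hat t_i(S)$ and $\hat u_i(v,S)$ be the allocation, payments and payoffs averaged over these draws. Buyer $i$'s deviation is a fresh draw from $\zeta_i/\alpha_i$, so it has no effect when $i\in S$. Therefore
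\[
\mathcal L(\tau,\zeta)=\sum_i\E_\sigma\Big[\hat t_i(S)+\alpha_i\one\{i\notin S\}\big(\hat u_i(v,S+i)-\hat u_i(v,S)\big)\Big].
\]
By \eqref{eq:odds}, $\E[\one\{i\in S\}\hat t_i(S)]=\alpha_i\E[\one\{i\notin S\}\hat t_i(S+i)]$. Buyer $i$'s payment terms thus reduce to $(1+\alpha_i)\E[\one\{i\notin S\}\hat t_i(S)]$, which is at most zero by voluntary participation. The terms $-\alpha_iv_i(\hat q(S))$ are also at most zero. What remains is $B(\sigma,\hat q)$. Hence $\mathcal L(\tau,\zeta)\le B(\sigma,\hat q)\le\Gamma(p)$, and \eqref{eq:dual} gives $CRG(M)\le\sup_p\Gamma(p)$.

\paragraph{Step 2: an entry mechanism meets the bound.}
Fix $p$. The function $B$ is continuous and affine in each argument on compact convex sets. By the minimax theorem, some rule $q$ that gives nothing to buyers outside $S$ satisfies $\min_\sigma B(\sigma,q)=\Gamma(p)$. For this rule and $J=1$, the cost in Lemma \ref{lem:pay} is $c(v,S)=\sum_{i\notin S}\alpha_iv_i(q(S+i))$, so $c^*=\Gamma(p)$. The lemma supplies the payments. \qed

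\section{Proofs for Section \ref{sec:common}}\label{app:common}

\subsection*{Proof of Lemma \ref{lem:lottery}}

It suffices to find $\rho$ for which the left side of \eqref{eq:balance} is a nonincreasing function $\tilde r_k$ of $k=|S|$. Indeed, multiplying by $P_p(S)$, summing over $|S|=k$ and using \eqref{eq:odds} then gives $\tilde r_kP_k=P_{k+1}$.

I use induction on $N$. With no buyers the sum is $0$. Let $\rho'$ and $r'_0\ge\dots\ge r'_{N-1}=0$ work for buyers $1,\dots,N-1$. Put
\[
\chi_0\coloneqq1,\qquad\chi_k\coloneqq\frac{r'_{k-1}-r'_k}{r'_{k-1}+\alpha_N}\in[0,1]\quad\text{for }1\le k\le N-1.
\]
If buyer $N$ does not enter, use $\rho'$. If buyer $N$ enters along with $k$ others, let $N$ win with probability $\chi_k$, and otherwise apply $\rho'$ to the others.

For $|S|=k$, the left side of \eqref{eq:balance} is $r'_k+\alpha_N\chi_k$ when $N\notin S$. It is $(1-\chi_k)r'_{k-1}$ when $N\in S$ and $k<N$, and it is $0$ when $k=N$. For $1\le k\le N-1$ the first two expressions agree, by the choice of $\chi_k$. They also show that $\tilde r_k\ge r'_k\ge\tilde r_{k+1}$. \qed

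\subsection*{Proof of Theorem \ref{thm:common}}

\paragraph{Step 1: the formula.}
Let $U$ be uniform on $(0,1)$, let $v=F^{-1}(U)$, and let $K=k$ when $U\in(Q_{k-1},Q_k]$. Given $K$, draw $S$ from its conditional law under $P_p$, independently of $U$. Then $w^S=w_{|S|}$, so the objective in \eqref{eq:Gamma} equals $\sum_{k\ge1}P_kw_{k-1}$.

Conversely, for any $\sigma\in\Pi(p)$, the objective is at least $B(\sigma,\rho)$, which equals $\E_\sigma[v\,r_K]$ by \eqref{eq:B} and \eqref{eq:balance}. Since $r_k$ is nonincreasing, the rearrangement inequality gives $\E_\sigma[v\,r_K]\ge\sum_kP_kr_kw_k=\sum_{k\ge1}P_kw_{k-1}$. Theorem \ref{thm:general} now yields \eqref{eq:common}.

\paragraph{Step 2: the guarantee of $M_p$.}
For $k=0,\dots,N$, define
\[
b_k\coloneqq\sum_{l=1}^Nz_l(r_{l-1}-r_l)\big(\one\{k\ge l\}-\Pr(K\ge l)\big).
\]
Then $\sum_kP_kb_k=0$, and \eqref{eq:price} reads $P_kT_k=\sum_{j\ge k}P_jb_j$. With $T_0=T_{N+1}=0$, it follows that $T_k-r_kT_{k+1}=b_k$ for all $k$. By \eqref{eq:balance}, when $|S|=k$ the left side of \eqref{eq:pointwise} equals
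\[
T_k+r_k(v-T_{k+1})=b_k+r_kv\ \ge\ \lambda(v)\coloneqq\min_j\,(b_j+r_jv).
\]
The function $\lambda$ is concave. Consecutive lines differ by
\[
(b_j+r_jv)-(b_{j-1}+r_{j-1}v)=(r_{j-1}-r_j)(z_j-v).
\]
So line $k$ attains the minimum at $v=F^{-1}(u)$ whenever $u\in(Q_{k-1},Q_k]$. Hence $\int\lambda\,d\mu=\sum_kP_k(b_k+r_kw_k)=\Gamma(p)$. In a BCCE, each bracket in \eqref{eq:pointwise} has nonpositive mean, so $CRG(M_p)\ge\Gamma(p)$.

\paragraph{Step 3: the prices are increasing and bounded.}
The prices are linear in $(z_1,\dots,z_N)$. This vector is a nonnegative combination of the step vectors $(\one\{j\ge l\})_j$, $l=1,\dots,N$, with total weight $z_N\le\bar v$. It therefore suffices to show that $0=T_0\le\dots\le T_N\le1$ for a step vector. In that case $b_k=(r_{l-1}-r_k)^+-\kappa$, where $\kappa\coloneqq\E(r_{l-1}-r_K)^+\ge0$. Summing gives
\[
T_k=\kappa\,\frac{\Pr(K<k)}{P_k}\quad(k\le l),\qquad
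T_k=1-(1-\kappa')\frac{\Pr(K\ge k)}{P_k}\quad(k\ge l),
\]
where $\kappa'\coloneqq r_{l-1}-\kappa=\E\min\{r_{l-1},r_K\}\le\E r_K\le1$. Because $r_k$ is nonincreasing, the first ratio is nondecreasing in $k$ and the second is nonincreasing. The claim follows.

\paragraph{Step 4: the supremum is attained.}
Let $r(u)\coloneqq r_k$ for $u\in(Q_{k-1},Q_k]$. Since $\Gamma(p)=\int_0^1F^{-1}(u)r(u)\,du$ and $F^{-1}(u)=\int_0^{\bar v}\one\{u>F(x)\}\,dx$,
\begin{equation}\label{eq:layer}
\Gamma(p)=\int_0^{\bar v}\Psi_p(F(x))\,dx,\qquad\Psi_p(t)\coloneqq\int_t^1r(u)\,du.
\end{equation}
For $f:\mathbb Z\to[0,1]$ we have $\E f(K-1)=P_0f(-1)+\E[r_Kf(K)]$. As $r_k$ is nonincreasing,
\begin{equation}\label{eq:test}
\Psi_p(t)=\min\big\{\E f(K-1)\ :\ f:\mathbb Z\to[0,1],\ \E f(K)\ge1-t\big\}.
\end{equation}
Use \eqref{eq:test} and \eqref{eq:layer} to extend $\Psi_p$ and $\Gamma$ to $p\in[0,1]^N$.

If $t>0$ and $f$ is optimal at $p$, then $(1-\varepsilon)f+\varepsilon$ is feasible at all nearby $p'$. So $\Psi_p(t)$ is upper semicontinuous in $p$. When $0$ is in the support of $\mu$, $F(x)>0$ for all $x>0$. Fatou's lemma then shows that $\Gamma$ is upper semicontinuous, so it has a maximizer in $[0,1]^N$.

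Replace by $1/2$ every coordinate of the maximizer that equals $0$ or $1$. The new count has the law of $K+\Delta$, with $\Delta$ independent of $K$. If $f$ is feasible in \eqref{eq:test} for $K+\Delta$, then $k\mapsto\E f(k+\Delta)$ is feasible for $K$ and has the same objective. The replacement therefore does not lower $\Gamma$, and it gives a maximizer in $(0,1)^N$. \qed

\subsection*{Proof of Proposition \ref{prop:asym}}

For a symmetric mechanism, $\min_\tau\mathcal L(\tau,\zeta)$ in \eqref{eq:dual} is concave in $\zeta$ and invariant under exchanging the buyers. We may thus take $\zeta_1=\zeta_2$, and Step 1 of Appendix \ref{app:general} bounds the guarantee by the supremum of $\Gamma(p)$ over $p_1=p_2$.

Let $v$ equal $0$, $1$ and $2$ with probabilities $\eta$, $3/4-\eta$ and $1/4$. By \eqref{eq:layer}, $\Gamma(p)=\Psi_p(\eta)+\Psi_p(3/4)$. Note that $\Psi_p(\eta)\le\Psi_p(0)=1-P_0$, and that $\Psi_p(t)\le1-t$ by \eqref{eq:test}. If $p_1=p_2\ge1/2$, then $Q_1\le3/4$, so $\Psi_p(3/4)=0$ and $\Gamma(p)\le1$. If $p_1=p_2<1/2$, then $1-P_0<3/4$, and again $\Gamma(p)\le1$.

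Now take $p=(1-\varepsilon,1/8)$. As $\varepsilon\to0$, $(P_0,P_1,P_2)\to(0,7/8,1/8)$. So $\Psi_p(0)\to1$ and $\Psi_p(3/4)=r_1(Q_1-3/4)\to1/56$. Fix $\varepsilon$ with $\Psi_p(0)+\Psi_p(3/4)>1$. Since $\Psi_p$ is continuous, $\Gamma(p)>1$ for small $\eta>0$. \qed

\section{Proofs for Section \ref{sec:rate}}\label{app:rate}

\subsection*{Proof of Theorem \ref{thm:rate}(i)}

\paragraph{Step 1: a mechanism.}
Apply Lemma \ref{lem:pay} with $\alpha_i=N$ and $q_i(a)=a_i/n$, where $n=\sum_ja_j$ and the good is unsold if $n=0$. Choose $J$ so that $\Pr(\max_jG_j\ge J)\le1/N$. Put
\[
Y\coloneqq\frac{(\sum_iv_i-\bar v)^+}{N}\in[0,\bar v],\qquad H\coloneqq\frac{1+\sum_jG_j}{N^2}.
\]
Since $q_i$ is nondecreasing in $a_i$, $c\ge0$. If all $G_j<J$ and $n>0$, then
\[
c(v,a)=N\sum_iv_i\,\frac{n-a_i}{n(n+1)}\ \ge\ \frac{N^2Y}{n+1}=\frac YH\ \ge\ Y(2-H).
\]
If $n=0$, then $c=N\sum_iv_i$ and the same bound holds. So in every case $c\ge Y(2-H)-2\bar v\one\{\max_jG_j\ge J\}$. As $\E Y\ge m-\bar v/N$,
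\[
m-RG^*_N\ \le\ \frac{3\bar v}N+\frac{1}{\sqrt N}\max\E[YZ_N],\qquad Z_N\coloneqq\sqrt N(H-1),
\]
where the maximum is over joint laws of $Y$ and $Z_N$ with the given marginals.

Each $G_j/N$ has mean $1$, variance $1+1/N$, and a bounded third moment. By Lyapunov's theorem, $Z_N$ converges in law to a standard normal, and $\E Z_N^2\to1$. So its quantile function converges to $\Phi^{-1}$ in $L^2$. By the law of large numbers, the quantile function of $Y$ converges to $F^{-1}$ in $L^2$. The maximum is the inner product of the two quantile functions, and it tends to $L$.

\paragraph{Step 2: an information structure.}
Fix $\varepsilon\in(0,1)$ and an integer $\ell\ge1$. Give the buyers independent standard exponential signals $e_i$. Let $\Sigma=\sum_ie_i$ have cdf $\Theta_N$ and density $\vartheta_N$, and let $U=\Theta_N(\Sigma)$.

Draw $j$ from the binomial law with $\ell-1$ trials and success probability $U$. Unconditionally, $j$ is uniform on $\{0,\dots,\ell-1\}$. With probability $1-\varepsilon$, set $y=F^{-1}(U')$ with $U'$ uniform on $(j/\ell,(j+1)/\ell)$. Otherwise draw $y$ independently from $F$. Finally, draw $v$ from its conditional law given $y$. Then $v$ has the prior law, and $\E[v_i\mid e]=W(\Sigma)$, where $W=\omega\circ\Theta_N$ and
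\[
\omega(u)\coloneqq\varepsilon m+(1-\varepsilon)\sum_{j=0}^{\ell-1}\binom{\ell-1}{j}u^j(1-u)^{\ell-1-j}\ \ell\int_{j/\ell}^{(j+1)/\ell}F^{-1}.
\]
The polynomial $\omega$ is nondecreasing, and $\sup\vartheta_N=O(N^{-1/2})$. So $0\le W'\le\varepsilon m\le W$ for large $N$.

Take any mechanism. Actions are finite and signals are independent, so a Bayes Nash equilibrium exists \citep{MW1985}, and its outcome is a BCE. Buyer $i$'s optimal interim payoff is Lipschitz in $e_i$ and nonnegative at $e_i=0$. By the envelope theorem, its derivative is $\E[W'(\Sigma)q_i\mid e_i]$ almost everywhere. The exponential law has hazard rate one, so $i$'s expected payoff is at least $\E[W'(\Sigma)q_i]$. Revenue is therefore at most
\[
\E\Big[\big(W(\Sigma)-W'(\Sigma)\big)\sum_iq_i\Big]\ \le\ m-\E W'(\Sigma)=m-\int_0^1\omega'(u)\,\vartheta_N\big(\Theta_N^{-1}(u)\big)\,du .
\]
By the central limit theorem and Stirling's formula, $\sqrt N\,\vartheta_N(\Theta_N^{-1}(u))\to I(u)$. Fatou's lemma and $I'=-\Phi^{-1}$ give
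\[
\liminf_N\sqrt N\,(m-RG^*_N)\ \ge\ \int_0^1\omega'I=\int_0^1\omega\,\Phi^{-1}.
\]
As $\ell\to\infty$ and $\varepsilon\to0$, $\omega$ converges boundedly to $F^{-1}$ at every continuity point of $F^{-1}$ in $(0,1)$. So the right side tends to $L$. \qed

\subsection*{Proof of Theorem \ref{thm:rate}(ii)}

By \eqref{eq:layer}, $m-\Gamma(p)=\int_0^{\bar v}I_p(F(x))\,dx$, where $I_p(t)\coloneqq1-t-\Psi_p(t)$. The function $I_p$ is concave, and it interpolates linearly between the points $(Q_{k-1},P_k)$, $k=0,\dots,N+1$.

Let $\nu^2\coloneqq\sum_ip_i(1-p_i)\le N/4$ and $x_k\coloneqq(k-\E K)/\nu$. The Berry--Esseen theorem and the local limit theorem for sums of independent Bernoulli variables \citep[see][]{Pitman1997} give an absolute constant $C$ such that, for all $k$,
\[
|Q_{k-1}-\Phi(x_k)|\le C/\nu,\qquad|\nu P_k-\varphi(x_k)|\le C/\nu .
\]
The nodes $Q_{k-1}$ are thus $O(1/\nu)$ apart. Since $I$ is uniformly continuous, $\nu I_p\to I$ uniformly as $\nu\to\infty$. Hence
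\[
\nu\,\big(m-\Gamma(p)\big)\to L\qquad\text{as }\nu\to\infty,\text{ uniformly in $N$ and $p$}.
\]
Taking all $p_i=1/2$ gives $m-CRG^*_N\le(2L+o(1))/\sqrt N$.

For the converse, fix $\varepsilon\in(0,L)$. Choose $\nu_0$ such that $\nu\ge\nu_0$ implies $m-\Gamma(p)\ge(L-\varepsilon)/\nu$, which is at least $2(L-\varepsilon)/\sqrt N$. If instead $\nu<\nu_0$, Chebyshev's inequality gives $\max_kP_k\ge3/(16\nu_0+4)$, and concavity gives $I_p(t)\ge\min\{t,1-t\}\max_kP_k$. Since $F$ is non-degenerate, $m-\Gamma(p)$ then exceeds a positive constant that does not depend on $N$ or $p$. So for large $N$, $m-\Gamma(p)\ge2(L-\varepsilon)/\sqrt N$ for every $p$. Theorem \ref{thm:general} completes the proof. \qed

\subsection*{Proof of Theorem \ref{thm:rate}(iii)}

Let $\eta\coloneqq N^{-1/3}$.

\paragraph{Step 1: a mechanism.}
Take $p_i=\eta$ for all $i$, and let $q$ be the uniform lottery among entrants. Write $K=|S|$ and $Y=\frac1N\sum_iv_i$. Since $\alpha_i\ge\eta$ and $1/x\ge2-x$ for $x>0$,
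\[
\sum_{i\notin S}\alpha_iv_i\,q_i(S+i)\ \ge\ \frac{\eta\,(NY-K\bar v)}{K+1}\ \ge\ Y-\bar v\,\frac{|K+1-N\eta|}{N\eta}-\eta\bar v .
\]
As $\E|K+1-N\eta|\le\sqrt{N\eta}+1$, we get $B(\sigma,q)\ge m-3\bar v\eta$ for every $\sigma\in\Pi(p)$. Hence $CRG^*_N\ge\Gamma(p)\ge m-3\bar v\eta$.

\paragraph{Step 2: no mechanism does better.}
Fix any $p$. Call buyer $i$ \emph{rare} if $p_i\le\eta$, and let $K_0=K_0(S)$ be the number of rare entrants. Then $\Var(K_0)\le N\eta=\eta^{-2}$. For integers $k$, define
\[
h_0(k)\coloneqq\max\Big\{-1,\min\Big\{1,\frac{\eta\,(k-\E K_0)}3\Big\}\Big\},\qquad h(k)\coloneqq\frac{h_0(k)-\E h_0(K_0)}2 .
\]
The function $h$ is nondecreasing, $|h|\le1$, and $\E h(K_0)=0$. By Chebyshev's inequality, $|K_0-\E K_0|\le2/\eta$ with probability at least $3/4$. On that event, $h(K_0)-h(K_0-1)=\eta/6$.

I define two elements of $\Pi(p)$. The first ties the number of rare entrants to the common component. Let $\sigma^1$ have density $1+h(K_0)(y-m)/\bar v$ with respect to the product of the law of $(\theta,v)$ and $P_p$. The density is nonnegative, and both marginals are preserved because $h(K_0)$ and $y-m$ have mean zero. Under $\sigma^1$,
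\[
\E[v_i\mid S]=m+h(K_0)\Var(y)/\bar v .
\]

The second ties each buyer's entry to their own idiosyncratic component. Under $\sigma^2$, given $(\theta,v)$, the buyers enter independently with probabilities $p_i+p_i(1-p_i)(v_i-y)/\bar v\in[0,1]$. Given $\theta$ alone, they then enter independently with probabilities $p_i$, so $S$ has law $P_p$. For $i\notin S$,
\[
\E[v_i\mid S]=\E\big[v_i\big(1-p_i(v_i-y)/\bar v\big)\big]=m-p_is^2/\bar v .
\]

Let $\sigma=(\sigma^1+\sigma^2)/2$ and $d\coloneqq\Var(y)/(2\bar v)$. For $i\in S$, with $K_0=K_0(S)$,
\begin{align*}
w_i^{S-i}&=m+d\,h\big(K_0-\one\{i\text{ is rare}\}\big)-\frac{p_is^2}{2\bar v}\\
&\le m+d\,h(K_0)-\min\Big\{d\big(h(K_0)-h(K_0-1)\big),\ \frac{\eta s^2}{2\bar v}\Big\}.
\end{align*}
The last expression is at least $m+d\,h(K_0-1)\ge m-d$, which is nonnegative because $\Var(y)\le m\bar v$. It therefore bounds the inner maximum in \eqref{eq:Gamma} for every $S$, including $S=\emptyset$. Taking expectations,
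\[
\Gamma(p)\ \le\ m-\frac34\min\Big\{\frac{d\eta}6,\frac{\eta s^2}{2\bar v}\Big\}=m-\frac{\min\{\Var(y),6s^2\}}{16\,\bar v}\,\eta .
\]
Since $p$ was arbitrary, Theorem \ref{thm:general} gives the claim. \qed

\section{Proofs for Section \ref{sec:ranking}}\label{app:ranking}

\subsection*{Proof of Theorem \ref{thm:ranking}}

\paragraph{Step 1: the root.}
Let $g(\kappa)$ be the left side of \eqref{eq:mpa} minus the right side. It is continuous and concave on $[0,m]$, with $g(m)=-(N-1)m<0$. Also $g(0)>0$, because $\Lambda(u)/u<m$ for $u<1$ when $\mu$ is non-degenerate. So $g$ has a unique root $\hat\kappa\in(0,m)$, and $g\ge0$ exactly on $[0,\hat\kappa]$.

The function $\psi_{\kappa^*}$ is nondecreasing and not constant, and $u^{1/\gamma}<u$ on $(0,1)$. Hence $\int\psi_{\kappa^*}\,d(u^{1/\gamma})>\int\psi_{\kappa^*}\,du=m-N\kappa^*$. Thus $g(\kappa^*)<0$ and $\hat\kappa<\kappa^*$. It remains to show that $CRG(\mathrm{MPA})=m-N\hat\kappa$.

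\paragraph{Step 2: a lower bound for every BCCE.}
Fix a BCCE with expected revenue $\bar R$. The buyers' average payoff is $\kappa\coloneqq(m-\bar R)/N$. Let $c$ be the highest competing bid of a buyer drawn uniformly at random. Given the bids, $c$ equals $a_{(1)}$ with probability $\gamma$ and $a_{(2)}$ otherwise, so $\bar R=\E c$. Averaging the buyers' constraints for a bid $\delta$ that is not an atom of $c$ gives
\begin{equation}\label{eq:dev}
\kappa\ \ge\ \E\big[(v-\gamma\delta-(1-\gamma)c)\,\one\{c<\delta\}\big].
\end{equation}
Taking one-sided limits, \eqref{eq:dev} holds for every $\delta\in(0,\bar v]$, and it holds with $\one\{c\le\delta\}$ for every $\delta\in[0,\bar v)$. The latter version at $\delta=0$ gives $\kappa\ge0$, which is \eqref{eq:dev} at $\delta=0$. It also holds at $\delta=\bar v$, because the integrand is nonpositive on $\{c=\bar v\}$.

Let $C$ be the quantile function of $c$, and let $\bar C(u)\coloneqq\int_0^uC$. Fix $u\in(0,1)$ and take $\delta=C(u)$. Then $u$ lies between $u_-\coloneqq\Pr(c<\delta)$ and $u_+\coloneqq\Pr(c\le\delta)$. Every event $\mathcal E$ satisfies $\E[v\one_{\mathcal E}]\ge\Lambda(\Pr(\mathcal E))$. So the two versions of \eqref{eq:dev} give
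\[
\Lambda(u')-\gamma\delta u'-(1-\gamma)\bar C(u')\le\kappa\qquad\text{for }u'\in\{u_-,u_+\}.
\]
The left side is convex on $[u_-,u_+]$, where $\bar C$ is affine, so the inequality also holds at $u'=u$. Since $C\ge0$,
\begin{equation}\label{eq:chain}
\gamma C(u)+(1-\gamma)\frac{\bar C(u)}u\ \ge\ \psi_\kappa(u).
\end{equation}
The left side times $u^{1/\gamma-1}/\gamma$ is the derivative of $u^{1/\gamma-1}\bar C(u)$. Integrating, $\bar R=\bar C(1)\ge\int\psi_\kappa\,d(u^{1/\gamma})$. This says that $g(\kappa)\ge0$, so $\kappa\le\hat\kappa$ and $\bar R\ge m-N\hat\kappa$.

\paragraph{Step 3: a BCCE attains the bound.}
Let $\hat u\in(0,1)$ solve $\Lambda(\hat u)=\hat\kappa$. Set $C=0$ on $[0,\hat u]$ and
\[
C(u)\coloneqq u^{-1/\gamma}\int_{\hat u}^uF^{-1}(x)\,d\big(x^{1/\gamma}\big)\qquad\text{for }u>\hat u .
\]
On $(\hat u,1]$ we have $C<F^{-1}$ and, almost everywhere, $\gamma uC'+C=F^{-1}$. So $C$ is continuous and strictly increasing there. Integrating the differential equation shows that \eqref{eq:chain} holds with equality for $\kappa=\hat\kappa$.

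Let $U$ be uniform, let $v=F^{-1}(U)$, and let every buyer bid $C(U)$. Revenue is $m-N\hat\kappa$, so each buyer earns $\hat\kappa$. A deviation to $C(u)$ with $u>\hat u$ earns $\Lambda(u)-\gamma uC(u)-(1-\gamma)\bar C(u)=\hat\kappa$. A bid above $C(1)$ earns less, and a bid of zero earns $\hat\kappa/N$. The outcome is therefore a BCCE. \qed

\end{document}
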